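\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[The Liaw--Treil regularization theorem]{A coin-tossing proof of the\\ Liaw--Treil regularization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liaw and Treil proved that a singular kernel which is bounded on pairs of functions with separated supports has uniformly bounded smooth regularizations. We give a self-contained proof of less than a page. One finite averaging identity replaces their separated partitions of unity, their treatment of atoms, and their compactness argument. The proof gives the same constant under weaker hypotheses; in particular, the measures may have common atoms. As an application, we answer their question on sharp truncations of a single Riesz transform.
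\end{abstract}

\maketitle

\section{Introduction}

Let $\mu,\nu$ be Radon measures on $\R^N$, let $1<p<\infty$, and let $1/p+1/q=1$. A \emph{test function} is a bounded complex Borel function with compact support. We write $\|f\|_p$ for the norm in $L^p(\mu)$ and $\|g\|_q$ for the norm in $L^q(\nu)$. A \emph{kernel} is a function $K(s,t)$ that is locally $\nu\times\mu$-integrable off the diagonal $s=t$. The form
\[
B_K(f,g)=\iint K(s,t)f(t)g(s)\,d\mu(t)\,d\nu(s)
\]
is defined for test functions whose supports are disjoint, and hence a positive distance apart. The \emph{restricted norm} $[K]$ is the least $C$ such that
\[
|B_K(f,g)|\le C\|f\|_p\|g\|_q
\]
for all such pairs. If $K$ is locally integrable on all of $\R^N\times\R^N$, let $\|K\|$ be the least $C$ that works for \emph{all} pairs of test functions. By duality and density, $\|K\|$ is the norm of the integral operator with kernel $K$ from $L^p(\mu)$ to $L^p(\nu)$.

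Given a cut-off function $m$ and $\e>0$, put
\[
K_\e(s,t)=K(s,t)\,m\bigl((t-s)/\e\bigr)\quad(s\ne t),\qquad K_\e(s,s)=0.
\]
For a finite complex measure $\sigma$, let $\|\sigma\|$ be its total variation and let $\widehat\sigma(x)=\int e^{-ia\cdot x}\,d\sigma(a)$.

\subsection*{What was known}
The following is the main theorem of \cite{LT}. It is Proposition 2.12 there; we use the numbering of the arXiv version.

\begin{thmA}[Liaw--Treil]
Let $K$ be locally in $L^2(\nu\times\mu)$ off the diagonal. Let $m$ be a continuous function that vanishes near $0$, with $1-m\in H^k(\R^N)$ for some $k>N/2$. Then:
\begin{enumerate}
\item[(i)] $m((t-s)/\e)\to1$ as $\e\to0$, uniformly on $\{|s-t|>c\}$ for each $c>0$;
\item[(ii)] each $K_\e$ is locally in $L^2(\nu\times\mu)$;
\item[(iii)] if $[K]<\infty$ and $\mu,\nu$ have no common atoms, then $\sup_\e\|K_\e\|<\infty$.
\end{enumerate}
\end{thmA}

Their proof gives $\|K_\e\|\le2(1+\|\rho\|_{L^1})[K]$, where $1-m=\widehat\rho$. It has two parts. The first is a short Fourier argument that bounds $[K_\e]$. The second, which contains the difficulty, shows that $\|L\|\le2[L]$ for $L\in L^2_{\rm loc}$ when there are no common atoms \cite[Theorem 3.4]{LT}. That part goes as follows.
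\begin{enumerate}
\item Split the measures into continuous and atomic parts.
\item By a greedy algorithm on two dyadic scales, build separated sets that nearly bisect the continuous parts in every cube of the coarser scale.
\item Add atoms to these sets and remove small balls around the atoms of the other measure.
\item Show that the resulting multiplication operators tend weakly to $\frac12I$, and control the limiting $L^p$ norms.
\item Pass to the limit using the compactness of Hilbert--Schmidt operators.
\end{enumerate}
The later exposition \cite[\S3.6]{LTnotes} follows the same scheme, and I know of no other proof in this generality. For the Hilbert kernel and $p=2$, Hyt\"onen \cite[\S2.4]{H} bounds the truncations of a bounded form, allowing common atoms.

\subsection*{What is new}
None of these five steps is needed. We never construct sets that bisect the measures, because a random set bisects every measure on average. This gives the following stronger statement.

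\begin{theorem}\label{main}
Let $\mu,\nu$ be arbitrary Radon measures on $\R^N$.
\begin{enumerate}
\item[(a)] If $L\in L^1_{\rm loc}(\nu\times\mu)$ vanishes $\nu\times\mu$-a.e.\ on the diagonal, then $\|L\|\le2[L]$.
\item[(b)] If $K$ is a kernel with $[K]<\infty$ and $m=\widehat\sigma$ vanishes near $0$, then
\[
\|K_\e\|\le2\|\sigma\|\,[K]\qquad\text{for all }\e>0.
\]
\end{enumerate}
\end{theorem}

Section 2 contains the entire proof of Theorem \ref{main} and Theorem A. The rest of the paper is supplementary. Section 3 recovers the variants in \cite{LT} and finds the best constant in (a) for every $p$. Section 4 treats sharp truncations and answers the question in \cite[Remark 4.4]{LT}.

Identity \eqref{dec} below is the standard decoupling identity for matrices with zero diagonal; see Bourgain--Tzafriri \cite{BT} and Vershynin \cite{V}. The Fourier step and the device of shrinking cubes come from \cite{LT}. The new point is that decoupling replaces the whole construction above. All these ingredients are proved here.

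\section{The proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Assume $[L]<\infty$ and fix test functions $f,g$. Let $Q_1,\dots,Q_n$ be disjoint compact sets, and toss an independent fair coin for each. Let $E$ be the union of those that get heads and $F$ the union of those that get tails. The probability that $Q_i$ gets heads and $Q_j$ gets tails is $1/4$ if $i\neq j$, and $0$ if $i=j$. Hence
\begin{equation}\label{dec}
\sum_{i\ne j}B_L(f\one_{Q_i},g\one_{Q_j})=4\,\E\,B_L(f\one_E,g\one_F).
\end{equation}
The sets $E,F$ are disjoint and compact, so the restricted bound applies on the right. Also $\E\|f\one_E\|_p^p\le\frac12\|f\|_p^p$ and $\E\|g\one_F\|_q^q\le\frac12\|g\|_q^q$. H\"older's inequality for $\E$ therefore gives
\begin{equation}\label{est}
\Bigl|\sum_{i\ne j}B_L(f\one_{Q_i},g\one_{Q_j})\Bigr|
\le4[L]\,\E\bigl(\|f\one_E\|_p\|g\one_F\|_q\bigr)
\le2[L]\,\|f\|_p\|g\|_q.
\end{equation}

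The function $L(s,t)f(t)g(s)$ is integrable, and a half-open cube is an increasing union of compact cubes. By dominated convergence, the bound \eqref{est} on the sum also holds for disjoint half-open cubes $Q_i$.

Apply it to those cubes of a grid of mesh $\delta$ that meet the support of $f$ or of $g$. The sum is then the integral of $L(s,t)f(t)g(s)$ over the pairs $s,t$ lying in different cubes. Every pair with $|s-t|>\delta\sqrt N$ is of this kind, and $L=0$ a.e.\ on the diagonal. By dominated convergence, the sum tends to $B_L(f,g)$ as $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Put $e_a(x)=e^{ia\cdot x/\e}$. For test functions with disjoint supports, Fubini's theorem gives
\[
B_{K_\e}(f,g)=\int B_K(e_{-a}f,\,e_ag)\,d\sigma(a).
\]
Multiplication by $e_{\pm a}$ changes neither supports nor norms, so $[K_\e]\le\|\sigma\|[K]$. Since $m$ is bounded and vanishes near $0$, the kernel $K_\e$ is locally integrable and vanishes on the diagonal. Apply (a).
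\end{proof}

\begin{proof}[Proof of Theorem A]
Write $1-m=\widehat\rho$. By the Cauchy--Schwarz inequality,
\[
\|\rho\|_{L^1}^2\le\int(1+|a|^2)^{-k}\,da\int(1+|a|^2)^k|\rho(a)|^2\,da<\infty .
\]
Now (i) is the Riemann--Lebesgue lemma, and (ii) holds because $m$ is bounded and vanishes near $0$. Theorem \ref{main}(b) with $\sigma=\delta_0-\rho(a)\,da$ gives (iii), with the bound $2(1+\|\rho\|_{L^1})[K]$.
\end{proof}

\section{Variants and the best constant}

\subsection*{Measures without common atoms}
The diagonal has $\nu\times\mu$-measure $\sum_x\mu(\{x\})\nu(\{x\})$. If there are no common atoms, the condition on the diagonal in (a) is therefore automatic, and (a) contains \cite[Theorem 3.4]{LT}.

It also gives \cite[Theorem 3.5]{LT}, the same bound for kernels $K\ge0$ that need not be integrable near the diagonal. Indeed, testing on $|f|$ and $|g|$ shows that $[\min(K,n)]\le[K]$. Apply (a) to $\min(K,n)$ and use monotone convergence.

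\subsection*{Other cut-offs}
In (b), the vanishing of $m$ near $0$ was used only to make $K_\e$ locally integrable. So (b) also holds if $m=\widehat\sigma$ satisfies $m(x)=O(|x|^d)$ and $|s-t|^dK(s,t)$ is locally integrable, for some $d>0$. This covers the kernels of order $d$ in \cite{LT}.

\subsection*{Two exponents}
Using only $\|f\one_E\|_p\le\|f\|_p$ and $\|g\one_F\|_q\le\|g\|_q$ in \eqref{est} requires no relation between $p$ and $q$. Thus Theorem \ref{main} holds for operators $L^p(\mu)\to L^r(\nu)$, $1<p,r<\infty$, with $4$ in place of $2$.

\subsection*{The best constant}
Let the coins show heads with probability $1/q$ and tails with probability $1/p$. The factor $4$ in \eqref{dec} becomes $pq$, and H\"older's inequality contributes $q^{-1/p}p^{-1/q}$. So Theorem \ref{main} holds with $2$ replaced by
\[
c_p=p^{1/p}q^{1/q}.
\]
By the weighted arithmetic--geometric mean inequality, $c_p\le2$, with equality only for $p=2$.

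This constant is optimal in (a). Let $\mu=\nu$ be Lebesgue measure on the unit cube and let $L=1$. Then $\|L\|=1$, whereas H\"older's inequality gives
\[
[L]\le\max_{0\le\theta\le1}\theta^{1/q}(1-\theta)^{1/p}=1/c_p .
\]

\section{Sharp truncations}

Put $K_{>\e}=K\one_{\{|s-t|>\e\}}$. We use two simple facts. First, $|L_1|\le L_2$ implies $\|L_1\|\le\|L_2\|$. Second, Theorem \ref{main}(b) applies to every smooth cut-off that vanishes near $0$ and is constant outside a compact set.

We begin with the second result announced in the abstract of \cite{LT}.

\begin{corollary}
Let $[K]<\infty$ and $0<\delta<1$. Suppose that there are real kernels $L_r$, $r>0$, with $\sup_r[L_r]<\infty$ and $L_r\ge|K|$ on $\{(1-\delta)r<|s-t|<r\}$. Then $\sup_\e\|K_{>\e}\|<\infty$.
\end{corollary}

This contains \cite[Proposition 4.2]{LT}. The sectoriality hypothesis there supplies $\kappa>0$, Schur multipliers $M_r$ and unit vectors $x_r$ such that $L_r=\kappa^{-1}\langle M_rK,x_r\rangle$ has the stated properties. One then applies the corollary to each component of the vector kernel $K$.

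\begin{proof}
Fix $1-\delta<a<b<1$. Choose a smooth $m$ with $0\le m\le1$, equal to $0$ for $|x|\le a$ and to $1$ for $|x|\ge b$. Choose a smooth $\varphi\ge0$, supported in $\{1-\delta<|x|<1\}$ and equal to $1$ for $a\le|x|\le b$. With $r=\e/a$ we have, everywhere,
\[
\bigl|K_{>\e}(s,t)-K(s,t)\,m((t-s)/r)\bigr|\le L_r(s,t)\,\varphi((t-s)/r).
\]
Apply Theorem \ref{main}(b) to $K$ with cut-off $m$, and to $L_r$ with cut-off $\varphi$.
\end{proof}

The sectoriality criterion covers the vector Riesz kernel, but not a single component $(t_j-s_j)/|t-s|^{\alpha+1}$. Liaw and Treil asked whether restricted boundedness of one component implies uniform boundedness of its sharp truncations, and suspected that it does not \cite[Remark 4.4]{LT}. The usual comparison of truncations relies on Muckenhoupt conditions; see, for example, \cite[\S3]{LSSW}. For $N\ge2$ these conditions are not available, since the component vanishes when both measures live on the hyperplane $x_j=0$. Nevertheless, the answer is positive.

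\begin{theorem}\label{riesz}
Let $K(s,t)=P(s,t)|s-t|^{-\beta}$, where $\beta\in\R$ and $P$ is a polynomial of degree at most $d$. For arbitrary Radon measures $\mu,\nu$,
\[
\sup_{\e>0}\|K_{>\e}\|\le C(N,\beta,d)\,[K].
\]
\end{theorem}

The reason is that taking the absolute value of a kernel multiplies its norm by at most its rank. We use Auerbach's lemma: every finite-dimensional normed space has a basis of unit vectors whose coordinate functionals have norm one. (Choose unit vectors that maximize the modulus of the determinant, and use Cramer's rule.)

\begin{lemma}\label{rank}
Let $L=P\one_{Q\times R}$, where $Q,R$ are cubes and $P$ is a polynomial of degree at most $d$. Then $\|\,|L|\,\|\le D\|L\|$, where $D=\binom{N+d}{d}$.
\end{lemma}

\begin{proof}
The operator $T:L^p(\mu)\to L^p(\nu)$ with kernel $L$ is bounded. Its range consists of polynomials of degree at most $d$ multiplied by $\one_Q$, so it has dimension at most $D$. Take an Auerbach basis $(v_j)$ of the range, with coordinate functionals $\lambda_j$. By duality, $\lambda_j(Tf)=\int fu_j\,d\mu$ for some $u_j$ with $\|u_j\|_{L^q(\mu)}\le\|L\|$. The locally integrable kernels $L$ and $\sum_jv_j(s)u_j(t)$ define the same operator, so they agree a.e. Thus $|L|\le\sum_j|v_j(s)||u_j(t)|$ a.e. By H\"older's inequality, each summand has norm at most $\|L\|$.
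\end{proof}

\begin{proof}[Proof of Theorem \ref{riesz}]
Assume $[K]<\infty$. Fix a smooth $m$ with $0\le m\le1$, equal to $0$ for $|x|\le1$ and to $1$ for $|x|\ge2$. Then
\[
|K_{>\e}-K_\e|\le|K|\one_S,\qquad S=\{\e\le|s-t|\le2\e\}.
\]
By Theorem \ref{main}(b), it suffices to bound the norm of $|K|\one_S$.

Fix $\psi\in C_c^\infty(\R^N\setminus\{0\})$ with $\psi(x)=|x|^\beta$ for $\frac12\le|x|\le\frac52$, and put
\[
H(s,t)=K(s,t)\,\psi((t-s)/\e).
\]
Theorem \ref{main}(b) gives $\|H\|\le C(N,\beta)[K]$. On $S$ we have $|K|\le2^{|\beta|}|H|$.

Take a grid of half-open cubes of diameter $\e/4$. Call a pair $(Q,R)$ of its cubes \emph{linked} if $Q\times R$ meets $S$. Each cube is linked to at most $C_N$ cubes. If $(Q,R)$ is linked, then on $Q\times R$ we have $\e/2\le|s-t|\le5\e/2$, so $H=\e^{-\beta}P$ there. Lemma \ref{rank} and H\"older's inequality for sums now give
\begin{align*}
\iint_S|H(s,t)f(t)g(s)|\,d\mu(t)\,d\nu(s)
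&\le D\|H\|\sum_{(Q,R)\text{ linked}}\|f\one_R\|_p\|g\one_Q\|_q\\
&\le C_ND\|H\|\,\|f\|_p\|g\|_q .\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{9}

\bibitem{BT} J. Bourgain and L. Tzafriri, \emph{Invertibility of ``large'' submatrices with applications to the geometry of Banach spaces and harmonic analysis}, Israel J. Math. \textbf{57} (1987), 137--224.

\bibitem{H} T. P. Hyt\"onen, \emph{The two-weight inequality for the Hilbert transform with general measures}, arXiv:1312.0843.

\bibitem{LSSW} J. Li, C.-Y. Shen, E. T. Sawyer and B. D. Wick, \emph{Two-weight $T1$ theorem for fractional Riesz transforms: one measure supported on a $C^{1,\mathrm{Dini}}$ curve}, arXiv:2610.16123.

\bibitem{LT} C. Liaw and S. Treil, \emph{Regularizations of general singular integral operators}, Rev. Mat. Iberoam. \textbf{29} (2013), 53--74; arXiv:1010.6184.

\bibitem{LTnotes} C. Liaw and S. Treil, \emph{Singular integrals, rank one perturbations and Clark model in general situation}, arXiv:1506.00072.

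\bibitem{V} R. Vershynin, \emph{A simple decoupling inequality in probability theory}, expository note, available on the author's web page.

\end{thebibliography}

\end{document}
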